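\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\stabirr}{stab.irr}
\DeclareMathOperator{\stabcorr}{stab.corr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
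\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Stabilized measures of association of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
We determine the stable degree of irrationality of every complex abelian surface. We also compute the stable correspondence degree between any abelian surface and a very general curve of genus at least two, between an abelian surface of Picard number one and a general elliptic curve, and between two very general abelian surfaces. This answers the three questions on abelian surfaces left open by Passeri.

\section*{Introduction}

The \emph{degree of irrationality} $\irr(X)$ of a variety $X$ is the least degree of a dominant rational map $X\dashrightarrow\PP^{\dim X}$; see \cite{BDELU}. Lazarsfeld and Martin \cite{LM} introduced a version for two varieties of equal dimension: $\corr(X,Y)$ is the minimum of $\deg(Z\to X)\cdot\deg(Z\to Y)$ over the varieties $Z$ which are generically finite over both. Allowing extra projective factors, one obtains the invariants of Bastianelli \cite{Ba} and Passeri \cite{P}:
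\[
\stabirr(X)=\min_r\irr(X\times\PP^r),\qquad
\stabcorr(X,Y)=\min_{r,s}\corr(X\times\PP^r,Y\times\PP^s),
\]
where $\dim X+r=\dim Y+s$. They satisfy
\begin{equation}\label{upper}
\stabcorr(X,Y)\le\stabirr(X)\cdot\stabirr(Y),\tag{$*$}
\end{equation}
and equality is expected for sufficiently general pairs.

Passeri proves equality for very general curves and hypersurfaces of large degree. For a very general abelian surface $A$ and a very general curve $C$ of genus $g>1$, he proves the unstabilized formula $\corr(C\times\PP^1,A)=\gon(C)\cdot\irr(A)$ and the bound $\stabcorr(C,A)\ge3\gon(C)$. He leaves three things open: the value of $\stabirr(A)$, equality in \eqref{upper} for $(C,A)$, and the case $g=1$. We settle all three.

Recall that $3\le\irr(A)\le4$ for every abelian surface, by Alzati--Pirola \cite{AP1}, Chen \cite{C} and Chen--Stapleton \cite[Corollary D]{CS}. Building on work of Martin \cite{Ma} and Moretti \cite{Mo} among others, Huang, Jiang and Yang \cite[Theorem 1.1]{HJY} showed that $\irr(A)=3$ exactly when $A$ has a polarization of type $(1,1)$, $(1,2)$, $(1,3)$ or $(1,6)$. Our first result is that stabilization does not change this list.

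\begin{theoremalpha}\label{A}
For every abelian surface $A$,
\[
\stabcorr(\mathrm{pt},A)=\stabirr(A)=\irr(A).
\]
Thus $\stabirr(A)=3$ if $A$ has a polarization of type $(1,d)$ with $d\mid 6$, and $\stabirr(A)=4$ otherwise.
\end{theoremalpha}

The second concerns curves.

\begin{theoremalpha}\label{B}
Let $A$ be an abelian surface and $C$ a smooth curve. The equality
\[
\stabcorr(C,A)=\corr(C\times\PP^1,A)=\gon(C)\cdot\irr(A)
\]
holds in each of the following cases.
\begin{enumerate}
\item $A$ is arbitrary and $C$ is very general of genus $g\ge2$.
\item $\mathrm{NS}(A)$ is generated by a polarization of type $(1,d)$ and $C$ is any elliptic curve, with at most finitely many exceptions when $d=4$.
\end{enumerate}
\end{theoremalpha}

\noindent In both parts the excluded curves depend on $A$. The third result compares two abelian surfaces.

\begin{theoremalpha}\label{C}
Let $(A,B)$ be a very general pair of polarized abelian surfaces of any two types. Then
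\[
\stabcorr(A,B)=\corr(A,B)=\irr(A)\cdot\irr(B).
\]
\end{theoremalpha}

\noindent Unstabilized product formulas of this kind were obtained for curves and hypersurfaces in \cite{LM}, and for certain symmetric squares in \cite{IMZ}.

The proofs start from the argument of \cite{P}, which attaches to a correspondence of degree three over $C\times\PP^1$ a surface of triples of points of $A$ and studies its multiplicity. Such a surface exists however many projective factors are added, and it is Lagrangian. Its irregularity therefore bounds its number of moduli, and this replaces the analysis of ruled surfaces in \cite{P}. In genus one the bound gives nothing. There we use a divisibility extending that of \cite{Ma}, together with the geometry of pencils of genus four curves.

The method relies on the fact that only two values of $\irr(A)$ are possible. It does not give equality in \eqref{upper} for general varieties, and we have not been able to decide whether $\stabirr$ is bounded on abelian varieties of a fixed dimension $n\ge3$.

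In \S\ref{s1} we fix notation and recall the consequences of vanishing traces. In \S\ref{s2} we study correspondences of degree three and prove Theorem \ref{A}. Theorem \ref{C} is proved in \S\ref{s3} and Theorem \ref{B} in \S\ref{s4}. All varieties are irreducible and defined over $\CC$.

\section{First remarks on traces}\label{s1}

It is convenient to work with function fields. Birational invariants of a field, such as $q$ and $\Alb$, are those of a smooth projective model.

\subsection*{Set-Up}
Let $A$ be an abelian surface and $Y$ a smooth projective variety. Let $Z$ be a correspondence between $Y\times\PP^r$ and $A\times\PP^s$. Put
\[
K=\CC(Z),\qquad F=\CC(Y\times\PP^r),\qquad a=[K:F],\qquad b=[K:\CC(A)(t)],
\]
where $t=(t_1,\dots,t_s)$ are coordinates on $\PP^s$. The projections of $Z$ define points $x\in A(K)$ and $y\in Y(K)$. They are \emph{dominant}, that is, they come from embeddings of $\CC(A)$ and $\CC(Y)$ in $K$.

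\medskip

A point $y\in Y(K)$ has \emph{null trace} over a subfield $K'$ of finite index if $\Tr_{K/K'}(y^*\eta)=0$ for every holomorphic form $\eta$ of positive degree on $Y$. We call two smooth projective varieties $Y,Y'$ \emph{independent} if, for every $p>0$, the Hodge structures $H^p(Y,\QQ)$ and $H^p(Y',\QQ)$ have no common simple factor with nonzero $(p,0)$-part.

The trace of holomorphic forms is induced by a morphism of Hodge structures, and the holomorphic forms on $Y'\times\PP^n$ come from $Y'$. So if $Y,Y'$ are independent and $K$ is finite over $\CC(Y'\times\PP^n)$, then every point of $Y(K)$ has null trace over that field.

\begin{example}\label{indep}
Fix countably many varieties. A very general curve of positive genus, or a very general polarized abelian surface, is independent of all of them. Indeed $H^1$, and for the surface the transcendental part of $H^2$, are simple for a very general member and have nonconstant period maps.
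\end{example}

\begin{example}\label{curve}
Let $C$ be a curve and let $y\in C(K)$ be dominant, with null trace over $K'$. Then $[K:K']\ge\gon(C)$. Indeed the conjugates of $y$ form a nonconstant family of divisors of degree $[K:K']$ whose Abel--Jacobi image has zero differential, so these divisors move in a linear system.
\end{example}

The corresponding statement for abelian surfaces goes back to Alzati and Pirola \cite{AP1,AP2}. We need it with no restriction on the transcendence degree of $F$.

\begin{lemma}\label{three}
Let $K/F$ be a finite extension of function fields and let $x\in A(K)$ be dominant, with null trace over $F$. Then $[K:F]\ge3$. If $[K:F]=3$, the conjugates $x_1=x,x_2,x_3$ of $x$ are distinct and generate a field of transcendence degree two over $\CC$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be a basis of $H^0(\Omega^1_A)$, and let $\alpha_i,\beta_i$ be its pull-backs by the conjugates $x_i$ to a Galois closure of $K/F$. Then $\alpha_i\wedge\beta_i\ne0$, while
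\[
\sum\alpha_i=\sum\beta_i=0,\qquad\sum\alpha_i\wedge\beta_i=0.
\]
This is impossible with one term. With two terms it gives $2\alpha_1\wedge\beta_1=0$, which is also impossible. Suppose there are three. The $x_i$ are distinct, for otherwise they would all be equal. Eliminating $\alpha_3$ and $\beta_3$ we get
\[
\alpha_1\wedge(2\beta_1+\beta_2)+\alpha_2\wedge(\beta_1+2\beta_2)=0.
\]
If $\alpha_1,\alpha_2$ are linearly independent over the Galois closure, Cartan's lemma puts $\beta_1$ and $\beta_2$ in their span. If $\alpha_2=c\alpha_1$, then
\[
\alpha_1\wedge\big((2+c)\beta_1+(1+2c)\beta_2\big)=0.
\]
Here $1+2c\ne0$ because $\alpha_1\wedge\beta_1\neq0$, so $\beta_2$ lies in the span of $\alpha_1,\beta_1$. In both cases the six forms span a plane, which is the assertion.
\end{proof}

\section{Correspondences of degree three}\label{s2}

In this section we assume, in the Set-Up, that $Y$ and $A$ are independent and that $a=3$. Let $G\subset\mathfrak S_3$ be the group of the Galois closure of $K/F$. By Lemma \ref{three}, the field $W$ generated by $x_1,x_2,x_3$ has transcendence degree two, and $G$ acts faithfully on it.

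\begin{definition}
Put $S=W^G=W\cap F$ and $T=W\cap K$. The \emph{multiplicity} of $Z$ is $m=[T:\CC(A)]$.
\end{definition}

Thus $[T:S]=3$, and $x\in A(T)$ has null trace over $S$. Since $T$ is algebraic over $\CC(A)$, the $t_i$ stay algebraically independent over $T$. Hence
\begin{equation}\label{factor}
b=m\cdot[K:T(t)].
\end{equation}

\begin{proposition}\label{mone}
If $m=1$, then $S$ is rational. In particular $\irr(A)=3$.
\end{proposition}

\begin{proof}
Here $T=\CC(A)$. A holomorphic $1$-form on $S$ pulls back to one on $A$, whose trace is three times the given form. So $q(S)=0$. A nonzero bicanonical form on $S$ would pull back to $\omega^{\otimes2}$ for a nonzero $2$-form $\omega$ on $A$. By $G$-invariance we would have $x_i^*\omega=\pm x_1^*\omega$ for all $i$, and three such terms cannot add up to zero. So $P_2(S)=0$, and Castelnuovo's criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
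We have $\stabcorr(\mathrm{pt},A)\le\stabirr(A)\le\irr(A)\le4$. Take $Y$ to be a point in the Set-Up. By Lemma \ref{three}, $ab\ge3$. If $ab=3$ then $a=3$ and $b=1$, so $m=1$ by \eqref{factor}, and $\irr(A)=3$ by Proposition \ref{mone}. The last sentence of the theorem now follows from \cite{HJY}.
\end{proof}

To use \eqref{factor} when $m>1$ we need $T$ to be independent of $Y$, although $T$ was constructed from the correspondence. We obtain this from the classical fact that first-order deformations of a Lagrangian subvariety are $1$-forms on it; see for example \cite{V}.

The sum $x_1+x_2+x_3$ has zero differential, so after translating $x$ it is zero. Then $W$ is the function field of a $G$-invariant surface in the abelian fourfold
\[
A_0=\{(z_1,z_2,z_3)\in A^3\mid z_1+z_2+z_3=0\}.
\]
Let $\omega$ be a nonzero $2$-form on $A$. The form $\sigma=\sum z_i^*\omega$ on $A_0$ is $\mathfrak S_3$-invariant. It is symplectic, being the tensor product of $\omega$ with a nondegenerate symmetric form of rank two. It vanishes on our surface because $x$ has null trace.

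\begin{proposition}\label{rigid}
Fix $A$ and $G\subset\mathfrak S_3$. The integral $G$-invariant surfaces $\Sigma\subset A_0$ on which $\sigma$ vanishes lie in countably many algebraic families. In each of them $q(\Sigma/G)$ is constant, and the dimension of the family is at most $q(\Sigma/G)$.
\end{proposition}

\begin{proof}
These surfaces form a countable union of locally closed subsets of the Hilbert scheme of $A_0$. After stratifying, it is enough to consider a smooth such subset $U$ over which the universal surface has a simultaneous resolution $\widetilde\Sigma\to U$ and $q(\Sigma_u/G)$ is constant. Let $e:\widetilde\Sigma\to A_0$ be the natural map.

Given $v\in T_uU$, lift it locally to a vector field $\tilde v$ along the fiber $\widetilde\Sigma_u$. Since $e^*\sigma$ vanishes on the fiber, the restriction to $\widetilde\Sigma_u$ of the contraction of $e^*\sigma$ with $\tilde v$ does not depend on the lift. It is therefore a global holomorphic $1$-form $\theta_v$, and it is $G$-invariant because $\sigma$ is.

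Suppose $\theta_v=0$. At a general point of $\Sigma_u$ the vector $de(\tilde v)$ is then orthogonal to the tangent plane of $\Sigma_u$. This plane is Lagrangian, so it contains $de(\tilde v)$. Thus $v$, viewed as a section of the torsion-free sheaf $\mathcal Hom(\mathcal I_{\Sigma_u},\mathcal O_{\Sigma_u})$, vanishes generically, and so $v=0$. Hence $T_uU$ embeds in the space of $G$-invariant holomorphic $1$-forms on $\widetilde\Sigma_u$, which has dimension $q(\Sigma_u/G)$.
\end{proof}

\begin{corollary}\label{double}
Fix an abelian surface $A$ with $\irr(A)=4$, and consider a correspondence with $a=3$.
\begin{enumerate}
\item If $Y$ is a very general curve of genus $g\ge2$, then $b\ge2\gon(Y)$.
\item If $Y$ is a very general polarized abelian surface, then $b\ge6$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $\Alb(Y)$ is simple. Since $S\subset F$, the variety $\Alb(S)$ is a quotient of $\Alb(Y)$. So either $q(S)=0$ or the two are isogenous. In the second case Proposition \ref{rigid} shows that $\Alb(Y)$ is isogenous to a member of one of countably many families of dimension at most $q(Y)$, depending only on $A$. But $\Alb(Y)$ has $3g-3>g$ moduli in (1), and $3>2$ moduli in (2). So $q(S)=0$ for very general $Y$.

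By Proposition \ref{rigid} again, only countably many fields $T$ occur with $q(S)=0$. By Example \ref{indep}, a very general $Y$ is independent of all of them. Hence $y$ has null trace over $T(t)$. This gives $[K:T(t)]\ge\gon(Y)$ in (1), by Example \ref{curve}, and $[K:T(t)]\ge3$ in (2), by Lemma \ref{three}. Finally $m\ge2$ by Proposition \ref{mone}, and we conclude by \eqref{factor}.
\end{proof}

\section{The stable correspondence degree of two abelian surfaces}\label{s3}

\begin{proof}[Proof of Theorem \ref{C}]
A component of a fiber product over $\PP^2$ shows that $\corr(A,B)\le\irr(A)\irr(B)$. For the converse take $Y=B$ in the Set-Up. A very general pair is independent, so $a,b\ge3$ by Lemma \ref{three}. Suppose $ab<\irr(A)\irr(B)$. Exchanging $A$ and $B$ if necessary, we may assume $a<\irr(A)$. Then
\[
\irr(A)=4,\qquad a=3,\qquad b\le5.
\]
The pairs admitting a correspondence with $a=3$ and $b\le5$, for some $r$ and $s$, form a countable union of constructible subsets of the product of the two moduli spaces. By Corollary \ref{double}(2), none of these subsets is dense in the fiber over a surface $A$ with $\irr(A)=4$. So none of them is dense in the product, and a very general pair avoids them all.
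\end{proof}

\section{Curves and abelian surfaces}\label{s4}

As before, $\corr(C\times\PP^1,A)\le\gon(C)\irr(A)$. So we take $Y=C$ in the Set-Up, and we must show that $ab\ge\gon(C)\irr(A)$. In both parts of Theorem \ref{B} the varieties $C$ and $A$ are independent; in (2) this is because $A$ is simple. Hence $a\ge3$ and $b\ge\gon(C)$, and only the case
\[
\irr(A)=4,\qquad a=3
\]
needs attention.

\begin{proof}[Proof of Theorem \ref{B}\textnormal{(1)}]
By Corollary \ref{double}(1), $ab\ge6\gon(C)$.
\end{proof}

For elliptic curves we use two further results, which are proved at the end of the section. In both, $\mathrm{NS}(A)$ is generated by an ample line bundle $L$ of type $(1,d)$.

\begin{proposition}\label{div}
In the situation of \S\ref{s2}, $d$ divides $6m$.
\end{proposition}

\begin{lemma}\label{pinch}
If $d=4$, only finitely many pencils in $|L|$ consist of curves singular at a common point.
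\end{lemma}

\begin{proof}[Proof of Theorem \ref{B}\textnormal{(2)}]
Suppose $ab<8$, so that $b=2$. By Proposition \ref{mone} and \eqref{factor}, $m=2$ and $K=T(t)$. By Proposition \ref{div}, $d\mid12$. Since $\irr(A)=4$, we have $d\nmid6$ by \cite{HJY}. Hence $d=4$ or $d=12$.

\smallskip\noindent\emph{Step 1: a pencil of trigonal curves.}
Since $C$ is not rational, $C(K)=C(T(t))=C(T)$. So the field $k_1=y^*\CC(C)$ lies in $T\cap F=S$. Let $\iota$ be the involution of $T$ over $\CC(A)$. The point $y+\iota y$ defines a rational map $A\dashrightarrow C$, which is constant because $A$ is simple. After translating $y$ we have $\iota y=-y$. Thus $k_0=k_1\cap\CC(A)$ is the function field of $C/\pm1\cong\PP^1$, and
\[
T=\CC(A)\otimes_{k_0}k_1.
\]

The field $S$ has transcendence degree one over $k_1$ and lies in the purely transcendental extension $F$ of $k_1$. By L\"uroth's theorem $S=k_1(u)$ for some $u$. Moreover $k_1$ is algebraically closed in $T$. Otherwise, $[T:S]$ being prime, we would have $T=k_2(u)$ with $k_2$ finite over $k_1$, and a ruled surface would dominate $A$.

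Consequently $\CC(A)$ is the function field of a smooth, projective, geometrically connected curve $\Gamma$ over $k_0$, which is the generic member of a pencil on $A$. The function $u$ defines a globally generated line bundle $M$ of degree three on $\Gamma_{k_1}$.

\smallskip\noindent\emph{Step 2: $\Gamma$ has genus four.}
The genus $\gamma$ of $\Gamma$ is at least two because $A$ is simple. By Tsen's theorem $\mathrm{Br}(k_0)=0$, so every Galois-invariant isomorphism class of line bundles on $\Gamma_{\bar k_0}$ is defined over $k_0$. If $\Gamma$ were hyperelliptic we would get $\irr(A)\le2$. If $M$ were isomorphic to its conjugate we would get $\irr(A)\le3$. So $\Gamma_{\bar k_0}$ is not hyperelliptic and has two distinct $g^1_3$'s. This forces $\gamma=3$ or $\gamma=4$.

If $\gamma=3$, then $M=\omega_\Gamma(-p)$ for a unique point $p$, and the field of definition of $p$ is $k_1$. Let $\widetilde A\to A$ be a blow-up resolving the pencil. The closure of $p$ in $\widetilde A$ is a curve of geometric genus one. There is no such curve, since $A$ is simple and exceptional curves are rational. So $\gamma=4$.

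\smallskip\noindent\emph{Step 3: the base points.}
Let $jL$ be the class of the pencil and let $n_i$ be the multiplicities of its base points, including infinitely near ones. A fiber of $\widetilde A\to\PP^1$ has square zero and genus four, so
\[
\sum n_i^2=2dj^2,\qquad\sum n_i=6.
\]
As $(n_i)$ runs through the partitions of $6$, the sum $\sum n_i^2$ takes the values
\[
6,\ 8,\ 10,\ 12,\ 14,\ 18,\ 20,\ 26,\ 36.
\]
Since $d\in\{4,12\}$, the number $2dj^2$ is divisible by $8$. Hence $d=4$, $j=1$ and $(n_i)=(2,1,1,1,1)$. Multiplicities do not increase at infinitely near points, so the double base point is a point of $A$.

After a translation, our pencil is therefore one of the finitely many pencils of Lemma \ref{pinch}. The pencil determines $k_1$, as the field of definition of the two $g^1_3$'s on its generic member, and so it determines $C$. Thus $ab<8$ is possible only if $d=4$, and then only for finitely many curves $C$.
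\end{proof}

\begin{remark}
Proposition \ref{div} also removes the generality hypotheses when the polarization is large. If $a=3$, then $ab\ge3m\ge d/2$. So for $A$ of Picard number one, $\stabcorr(C,A)=4\gon(C)$ for \emph{every} curve with $\Hom(JC,A)=0$ and $8\gon(C)\le d$. Likewise $\stabcorr(A,B)=16$ for any two independent abelian surfaces of Picard number one and types $(1,d)$, $(1,e)$ with $d,e\ge32$.
\end{remark}

It remains to prove the two auxiliary results. The case $m=1$ of the first is Martin's obstruction \cite{Ma}.

\begin{proof}[Proof of Proposition \ref{div}]
Choose a smooth projective model $\widetilde S$ of $S$ on which the cycle $[x_1]+[x_2]+[x_3]$ defines a morphism to $\Sym^3A$. Choose also a smooth projective $G$-equivariant model $\widetilde W$ of $W$. For $\eta\in H^2(A,\ZZ)$, the class $\sum\mathrm{pr}_i^*\eta$ on $A^3$ descends to an integral class on $\Sym^3A$: it is the Chern class of a topological line bundle on whose fibers the stabilizers act trivially. Pulling back to $\widetilde S$ gives a morphism of Hodge structures
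\[
\mu:H^2(A,\ZZ)\to H^2(\widetilde S,\ZZ)/\text{torsion},
\]
which satisfies
\[
\mu(\eta)\cdot\mu(\eta')=\frac1{|G|}\int_{\widetilde W}\Big(\sum x_i^*\eta\Big)\Big(\sum x_i^*\eta'\Big).
\]
It kills $H^{2,0}(A)$ because $x$ has null trace, so it kills the transcendental lattice $L^\perp$. By unimodularity there is an integral class $\eta_0$ with $\eta_0\cdot L=1$. Then $L-2d\eta_0\in L^\perp$, so
\begin{equation}\label{divisible}
\mu(L)=2d\,\mu(\eta_0).
\end{equation}

We now compute $\mu(L)^2$. Let $e^1,\dots,e^4$ be a basis of $H^1(A,\ZZ)$ whose product is the class of a point, and put
\[
Q=\mu(e^1e^2)\cdot\mu(e^3e^4)-\mu(e^1e^3)\cdot\mu(e^2e^4)+\mu(e^1e^4)\cdot\mu(e^2e^3).
\]
Then $2Q$ is the trace of the bilinear form $\mu(\eta)\cdot\mu(\eta')$ with respect to the intersection form of $A$. Computing the trace in the decomposition $\QQ L\oplus L^\perp_\QQ$ gives $2Q=\mu(L)^2/2d$.

Let $\zeta$ be a primitive cube root of unity. For $e\in H^1(A,\CC)$ we have $\sum x_j^*e=0$, so we can write $x_j^*e=\zeta^je_++\zeta^{-j}e_-$. A $3$-cycle in $G$ acts on $e_\pm$ by $\zeta^{\pm1}$. Hence a monomial $e^1_\pm e^2_\pm e^3_\pm e^4_\pm$ has integral zero on $\widetilde W$ unless it has two signs of each kind. Call these six monomials balanced. The sum of their integrals is
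\[
\int_{\widetilde W}x_1^*(e^1e^2e^3e^4)=[W:\CC(A)]=\frac{m|G|}3.
\]
On the other hand $\sum_jx_j^*(ee')=3(e_+e'_-+e_-e'_+)$. So each of the three terms of $|G|\,Q$, taken with its sign, is $9$ times the sum of the integrals of four balanced monomials, namely those with opposite signs on each of its two pairs of indices. Every balanced monomial occurs in exactly two of the three terms. Thus $|G|\,Q=18\cdot m|G|/3$, that is, $Q=6m$.

It follows that $\mu(L)^2=24dm$. By \eqref{divisible} this is divisible by $4d^2$, so $d\mid6m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pinch}]
The system $|L|$ has no fixed component, so it has no base points \cite[Lemma 10.1.2]{BL}. Let $\mathcal Z$ be the set of length two subschemes $\xi\subset A$ which are supported at one point and impose only one condition on $|L|$. For $z\in A$ we have $h^0(L\otimes\mathfrak m_z)=3$. So if $h^0(L\otimes\mathfrak m_z^2)=2$ there is an element of $\mathcal Z$ supported at $z$, and if $h^0(L\otimes\mathfrak m_z^2)=3$ there are infinitely many. It is therefore enough to show that $\mathcal Z$ is finite.

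Every $\xi\in\mathcal Z$ satisfies the Cayley--Bacharach condition for $|L|$. Serre's construction gives a vector bundle $\mathcal E$ with a section whose zero scheme is $\xi$:
\[
0\to\mathcal O_A\to\mathcal E\to L\otimes\mathcal I_\xi\to0.
\]
A line bundle of class $jL$ with $j\ge1$ has no nonzero map to either end of this sequence. So $\mathcal E$ is stable, hence simple. Since $c_1(\mathcal E)^2-4c_2(\mathcal E)=0$, Riemann--Roch and Serre duality give $h^1(\mathcal End\,\mathcal E)=2$. Mukai \cite[Theorem 5.8]{Mu} proves that a simple bundle on an abelian variety of dimension $g$ with $h^1(\mathcal End)=g$ is the direct image of a line bundle under an isogeny. So $\mathcal E=\pi_*N$, where $\pi:A'\to A$ is an isogeny of degree two.

There are finitely many such $\pi$. For each of them $2N\equiv\pi^*L$, and the condition $\det\pi_*N=L$ leaves finitely many $N$. So only finitely many bundles $\mathcal E$ occur. Moreover $N$ is effective with $\chi(N)=\chi(\mathcal E)=2$, so it is a polarization of type $(1,2)$, and $h^0(\mathcal E)=2$.

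Suppose $\mathcal Z$ is infinite. Then for some $\mathcal E$, infinitely many members of $\PP H^0(\mathcal E)=\PP^1$, and hence the general member, vanish at just one point. This point defines a rational map $\PP^1\dashrightarrow A$, which must be constant. So all sections of $\mathcal E$ vanish at some $z\in A$, and both points of $\pi^{-1}(z)$ are base points of $|N|$.

The surface $A'$ has Picard number one and $N$ is primitive, so the members of $|N|$ are integral and the base scheme has length $N^2=4$. The group $K(N)$ of translations preserving $N$ has order four and acts freely on the base locus, which is therefore a single orbit. Hence the generator $\kappa$ of $\ker\pi$ lies in $K(N)$. But then
\[
\Hom(\mathcal E,\mathcal E)=\Hom(N\oplus t_\kappa^*N,\,N)
\]
has dimension two, contradicting the simplicity of $\mathcal E$.
\end{proof}

\end{document}
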